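\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\QED}{\hfill$\Box$\par\medskip}
\newcommand{\sub}[1]{\par\bigskip\noindent\textit{#1}\par\nopagebreak\medskip\noindent\ignorespaces}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1}\ \slshape\ignorespaces}{\par\medskip}

\begin{document}

\title{Kick stability by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give simpler proofs of the three kick stability theorems of Polterovich and Rudnick.

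1) An element of infinite order in a discrete subgroup of $PSL(2,\R)$ is stably mixing exactly when it is not conjugate to its inverse in that subgroup. We obtain the required quasi-morphism by counting nested half-planes. Its defect is at most $9$, for a reason which involves only unions and intersections of sets.

2) Stable super-recurrence of rapidly growing Hamiltonian flows is derived from one application of the triangle inequality.

3) Stable uniform distribution on tori is derived from orthogonality.

The first proof works by a different mechanism from the original. The other two are shortened forms of the original arguments.
\end{abstract}

\section{Introduction and main results}

Why is a sequence of kicks unable to undo a long stretch of a flow? Polterovich and Rudnick \cite{PR1} answered this question in three settings. Our main concern is their characterization of stably mixing elements of Fuchsian groups, which we prove by an elementary count. We then treat the two remaining settings. All three theorems are proved in their original generality.

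\sub{1.1 Kicked systems}
Let a group $G$ act on a probability space $(X,\mu)$, preserving the measure. Fix a cyclic or one-parameter subgroup $(h^t)$, a sequence of {\it kicks} $\phi_1,\phi_2,\ldots\in G$ and a {\it period} $\tau>0$. The {\it evolution} of the kicked system is the sequence $f^{(k)}=f^{(k)}(\tau)$ defined by
$$f^{(0)}=\one,\qquad f^{(k)}=\phi_kh^\tau f^{(k-1)}.$$
The system is {\it mixing} if
$$\int_X (F_1\circ f^{(k)})\,F_2\,d\mu\longrightarrow\int_XF_1\,d\mu\int_XF_2\,d\mu
\qquad\text{for all }F_1,F_2\in L^2(X).$$

\sub{1.2 Stable mixing}
Let $X=PSL(2,\R)/\Gamma$, where $\Gamma$ is a lattice, and let $G\subset PSL(2,\R)$ be any discrete subgroup, acting on the left. Call $h\in G$ {\it stably mixing} if, whenever the kicks are taken from finitely many conjugacy classes of $G$, the kicked system is mixing for all sufficiently large $\tau\in\N$.

\begin{stat}{Theorem 1.2.A (\cite[1.2.G]{PR1}).}
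An element $h\in G$ of infinite order is stably mixing if and only if it is not conjugate to $h^{-1}$ in $G$.
\end{stat}

\noindent
As in \cite{PR1}, the passage from dynamics to group theory is made by the {\it Howe--Moore theorem} \cite{HM}: a sequence in $PSL(2,\R)$ which eventually leaves every compact set is mixing on $X$. The problem is to show that the kicks cannot keep bringing the evolution back. This is achieved by the next result, which is proved in \S2 and contains the non-trivial half of \cite[1.5.D]{PR1}.

\begin{stat}{Theorem 1.2.B.}
Suppose that $h\in G$ has infinite order and is not conjugate to $h^{-1}$ in $G$. Then there are a function $r:G\to\Z$ and a number $m\in\N$ such that for all $f,g\in G$ and $n\in\N$
$$r(g^{-1})=-r(g),\qquad |r(fg)-r(f)-r(g)|\le 9,\qquad r(h^n)\ge \frac nm-2.$$
\end{stat}

\head{Proof of 1.2.A:}
Suppose that $h$ is not conjugate to $h^{-1}$, and take $r$ from 1.2.B. Conjugation changes $r$ by at most $18$, so $K=\sup_k|r(\phi_k)|$ is finite. For $\tau>m(K+20)$ we get
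$$r(f^{(k)})-r(f^{(k-1)})\ge r(h^\tau)-K-18>0.$$
Thus the $f^{(k)}$ are distinct elements of a discrete group. They leave every compact set, and the Howe--Moore theorem gives mixing.

The converse is the time-reversal argument of \cite{PR1}. If $\theta h\theta^{-1}=h^{-1}$, then the kicks $\theta^{-1},\theta,\theta^{-1},\theta,\ldots$ give $f^{(2k)}=\one$ for all $k$ and $\tau$. Mixing fails when $F_1=F_2$ is a non-zero real function of mean zero.
\QED

\sub{1.3 Stable super-recurrence}
Let $(X,\Omega)$ be a closed symplectic manifold with its canonical probability measure $\mu$, and let $G=\Ham(X,\Omega)$. All Hamiltonians are normalized to have mean zero at each time. The {\it length} of a path with Hamiltonian $Q_t$ is $\int\max Q_t\,dt$. {\it Hofer's norm} $\bar\rho(g)$ is the infimum of $\int(\max Q_t-\min Q_t)\,dt$ over paths from $\one$ to $g$. An element $g$ of the universal cover $\widetilde G$ is a homotopy class of paths starting at $\one$, and we write $\ell(g)$ for the infimum of their lengths.

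Let $(h^t)$ be the flow of a time-independent Hamiltonian $H\not\equiv0$, lifted to $\widetilde G$. Put
$$M=\max H,\qquad v=\lim_{s\to\infty}\frac{\ell(h^s)}s=\inf_{s>0}\frac{\ell(h^s)}s\in[0;M].$$
The limit equals the infimum by sub-additivity. For a bounded function $F$ on $X$ set
$$E_F(\tau)=\limsup_{N\to\infty}\ \sup_X\frac1N\sum_{k=0}^{N-1}F\circ f^{(k)}(\tau).$$
In the terminology of \cite{PR1}, $H$ is a {\it quasi-integral} of the kicked system if $E_H(\tau)>0$, and a set $A$ with indicator $\chi_A$ is {\it super-recurrent} if $E_{\chi_A}(\tau)>\mu(A)$.

\begin{stat}{Theorem 1.3.A.}
Assume that $\bar\rho(\phi_k)<C$ for all $k$. For $\alpha\in[0;1)$ put $P_\alpha=\{\tau>0: E_H(\tau)>\alpha M\}$.
\begin{itemize}
\item[(i)] The lower density of $P_\alpha$ is at least $(v/M-\alpha)/(1-\alpha)$. If $v=M$, then $(0;+\infty)\setminus P_\alpha$ has finite measure.
\item[(ii)] Let $c\in(0;1)$, $A=\{H>cM\}$ and $\beta=|\min H|/M$. Then for $\tau\in P_\alpha$
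$$E_{\chi_A}(\tau)>\frac{\alpha-c}{1-c},\qquad\text{while}\qquad\mu(A)\le\frac\beta{c+\beta}.$$
\end{itemize}
\end{stat}

\noindent
The proof is in \S3. This statement combines Theorems 4.3.A, 4.3.C and 4.3.G of \cite{PR1}. The growth rate $\rho_\infty(h^1)$ of \cite[1.6]{PR1} is defined like $v$ but without the restriction on homotopy classes, so it is at most $v$. Hence Theorems 1.6.A, 1.6.B and 1.6.C of \cite{PR1} follow as well. One takes, respectively, $\alpha=0$; $\alpha$ close to $1$; and $\alpha=0.83$, $c=0.4$.

The example \cite[1.2.D]{PR1} on $S^2$ is a case of $v=M$. Indeed, by a theorem of Polterovich \cite{P1}, $\ell(h^s)=sM$ whenever $H=M$ on a smooth simple closed curve bisecting the area of the sphere. Like \cite{PR1}, we quote this fact for that example. It plays no part in the proof of 1.3.A.

\sub{1.4 Stable uniform distribution}
Let $G=\T^d$ act on itself by translations. Take $h^t(x)=x+t\omega$, where the coordinates of $\omega\in\R^d$ are rationally independent. The following result is proved in \S4.

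\begin{stat}{Theorem 1.4.A (\cite[2.1.A]{PR1}).}
Given any sequence of kicks, for almost every $\tau$ all trajectories of the kicked system are uniformly distributed.
\end{stat}

\sub{1.5 Discussion and bibliographical remarks}
{\bf Earlier proofs.}
In \cite{PR1}, and again in \cite{PR2}, the quasi-morphism is the integral of an invariant one-form along geodesics, following Barge and Ghys \cite{BG}. Its defect is bounded by Stokes' theorem and the area bound for hyperbolic triangles. Most of the work goes into building the form. One passes to a primitive element and describes the stabilizer of its axis. One then uses a locally finite fundamental domain to isolate an arc of the axis from the other translates, and periodizes a bump form. A second form is built for a cusp.

None of these steps occurs below, nor do homogenization and the sub-additive functions of \cite{PR1}. One formula defines $r$ for hyperbolic and parabolic elements, and the two cases differ only in the short verification of Lemma 2.2.A. Beyond the definition of discreteness, the only fact about Fuchsian groups that we need is Shimizu's inequality, which \cite{PR1} also uses.

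{\bf Counting quasi-morphisms} originate with Brooks \cite{Br}. Their versions for hyperbolic groups and spaces \cite{EF,BF} detect suitable loxodromic elements and rely on the stability of quasi-geodesics. The closest construction to ours is that of Fern\'os, Forester and Tao \cite{FFT}. They count non-overlapping strings of half-spaces for non-transverse actions on CAT(0) cube complexes, and bound the defect using medians. Lemma 2.1.A is an analogue for a bare set, where no median is available.

Our gates and chains are Bowditch's annuli and nested sequences of annuli \cite{Bo}, without the topology. His systems are closed under reversal of an annulus, whereas for us the orientation is essential. Joining two chains after discarding their end terms is a device familiar from the curtains of Petyt, Spriano and Zalloum \cite{PSZ}. What we add is the observation that non-crossing alone bounds the defect, and that a Fuchsian group has an explicit non-crossing family adapted to $h$.

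{\bf The other two theorems.}
The idea of \S3, that Birkhoff sums are Hamiltonians of paths, belongs to \cite{P2} and \cite{PR1}. We measure the path $\tau\mapsto f^{(N)}(\tau)$ itself, which removes the factorization of $h^{NT}$, the auxiliary paths and the homotopy of \cite[4.4]{PR1}. The argument of \S4 is Weyl's \cite{W}, in the form known as Rajchman's strong law for orthogonal variables. Integrating over a full period removes the off-diagonal estimate of \cite[2.2]{PR1}.

\bigskip
\centerline{\bf CONTENTS}
\medskip

{\bf Section 2. Quasi-morphisms from chains of gates.}

{\bf Section 3. Super-recurrence and the triangle inequality.}

{\bf Section 4. Kicked translations of tori.}

\section{Quasi-morphisms from chains of gates}

This section is devoted to Theorem 1.2.B.

\sub{2.1 A counting lemma}
A {\it gate} in a set $Y$ is an ordered pair $(A,B)$ of disjoint subsets with $A\cup B\ne Y$. It {\it leads from $U$ to $V$} if $U\subset A$ and $V\subset B$. Two gates $(A,B)$ and $(A',B')$ {\it cross} if all four sets
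$$A\cap A',\qquad A\cap B',\qquad B\cap A',\qquad B\cap B'$$
are non-empty. A {\it chain} is a finite sequence of gates $(A_j,B_j)$ such that $B_j\cup A_{j+1}=Y$ for consecutive terms. The picture to have in mind is a row of parallel strips in the plane, with $A_j$ to the left and $B_j$ to the right of the $j$-th strip. Along a chain the sets $A_j$ strictly increase and the sets $B_j$ decrease, since
$$A_j\subsetneq Y\setminus B_j\subset A_{j+1},\qquad B_{j+1}\subset Y\setminus A_{j+1}\subset B_j.$$

Fix a family of gates. Let $\nu(U,V)$ be the supremum of the lengths of its chains all of whose gates lead from $U$ to $V$. The empty chain is allowed, and points are identified with one-point sets. Put
$$\sigma(x,y)=\nu(x,y)-\nu(y,x).$$

\begin{stat}{Lemma 2.1.A.}
Suppose that no two gates of the family cross. If $\nu$ is finite on all pairs of points from $\{x,y,z\}$, then
$$|\sigma(x,y)+\sigma(y,z)+\sigma(z,x)|\le9.$$
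\end{stat}

\head{Proof:}
Put $p_x=\nu(x,\{y,z\})$ and $q_x=\nu(\{y,z\},x)$, and define $p_y,q_y,p_z,q_z$ in the same way. It suffices to prove that
$$p_x+q_y-2\le\nu(x,y)\le p_x+q_y+1.\leqno(2.1.B)$$
Indeed, let $S$ be the sum of the six numbers just defined. By (2.1.B) and its permuted versions, both $\nu(x,y)+\nu(y,z)+\nu(z,x)$ and $\nu(y,x)+\nu(z,y)+\nu(x,z)$ lie in $[S-6;S+3]$.

For the upper bound, take a chain from $x$ to $y$. The gates with $z\in B_j$ form an initial part of it, which leads from $x$ to $\{y,z\}$. Discard the next gate, if there is one. All later gates have $z\in A_j$, so they lead from $\{x,z\}$ to $y$.

The lower bound is clear if $p_x\le1$ or $q_y\le1$, since $\nu(x,y)\ge\max(p_x,q_y)$. Otherwise take a chain $(A_j,B_j)$ of length $p=p_x$ from $x$ to $\{y,z\}$, and a chain $(A'_j,B'_j)$ of length $q_y$ from $\{x,z\}$ to $y$. Compare the last gate of the first chain with the first gate of the second:
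$$x\in A_p\cap A'_1,\qquad z\in B_p\cap A'_1,\qquad y\in B_p\cap B'_1.$$
These gates do not cross, so $A_p\cap B'_1=\emptyset$. Consequently
$$B_{p-1}\cup A'_2\supset(Y\setminus A_p)\cup(Y\setminus B'_1)=Y.$$
After these two gates are discarded, the remaining ones form a single chain from $x$ to $y$.
\QED

\sub{2.2 Gates in the upper half-plane}
Let $G$ and $h$ be as in 1.2.B, and let $Y=\HH$ be the upper half-plane with base point $i$. An elliptic element of a discrete group has finite order. So after conjugating $G$ by an isometry of $\HH$, possibly reversing orientation, we may assume that $h(z)=z+1$ or that $h(z)=\lambda z$ with $\lambda>1$. Put $u(z)=\re z$ in the first case and $u(z)=\log_\lambda|z|$ in the second. In both cases
$$u(i)=0,\qquad u(hz)=u(z)+1.$$
For $L>0$ consider the hyperbolic half-planes
$$A=\{u\le-L\},\qquad B=\{u\ge L\}.$$
Our family consists of the gates $(gA,gB)$, $g\in G$.

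\begin{stat}{Lemma 2.2.A.}
For a suitable $L$ the following hold:
\begin{itemize}
\item[(i)] no two gates cross;
\item[(ii)] no gate leads from $h^ni$ to $i$, for any $n\ge1$;
\item[(iii)] $\dist(z,i)\le\dist(z,w)$ for all $z\in A\cap Gi$ and $w\in B\cap Gi$.
\end{itemize}
\end{stat}

\head{Proof:}
For (i) it is enough to compare $(A,B)$ with $(gA,gB)$. Since $\cosh\dist(z,w)=1+|z-w|^2/(2\im z\im w)$, the inequality in (iii) amounts to
$$|z-i|^2\,\im w\le|z-w|^2.\leqno(2.2.B)$$

\head{The parabolic case.}
Take $L=2$, and write $g(z)=(az+b)/(cz+d)$ with $ad-bc=1$.

If $c=0$ then $g$ is a translation, for otherwise the maps $g^jhg^{-j}(z)=z+a^{2j}$, $j\in\Z$, would accumulate at the identity. For a translation, $gA$ misses $B$ or $gB$ misses $A$. Also $gA$ lies to the left of $gB$, so this gate cannot lead from $i+n$ to $i$.

If $c\ne0$ then $|c|\ge1$. This is Shimizu's inequality \cite{Sh}, valid in every discrete subgroup containing $z\mapsto z+1$. Therefore
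$$|g(z)-a/c|=\frac1{c^2\,|z+d/c|}\le\frac1{|z+d/c|}.\leqno(2.2.C)$$
The real point $-d/c$ is at Euclidean distance at least $2$ from one of $A,B$. So one of $gA,gB$ lies in the closed disc of radius $1/2$ about the real point $a/c$. This disc cannot meet both $A$ and $B$, and it contains neither $i$ nor $i+n$. This proves (i) and (ii).

Setting $z=i$ in (2.2.C), we see that the orbit $Gi$ lies in $\{\im z\le1\}$. For $z,w$ as in (iii) we thus have $|z-i|\le|\re z|+1\le|z-w|$ and $\im w\le1$, which gives (2.2.B).

\head{The hyperbolic case.}
Here $A=\{|z|\le1/R\}$ and $B=\{|z|\ge R\}$, where $R=\lambda^L$. A conjugate of $h$ with attracting fixed point $\xi$ near $0$ and repelling fixed point $\eta$ near $\infty$ equals $T^{-1}h^{-1}T$, where $T(z)=(z-\xi)/(1-z/\eta)$. It therefore tends to $h^{-1}$ as $(\xi,\eta)\to(0,\infty)$. But $h^{-1}$ is isolated in $G$ and is not conjugate to $h$ in $G$. So we can fix $R\ge3$ such that no conjugate of $h$ in $G$ has $|\xi|\le1/R$ and $|\eta|\ge R$.

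(i) For $z,z'\in A$ and $w,w'\in B$ we have
$$\frac{|z-z'|\,|w-w'|}{|z-w|\,|z'-w'|}
=\frac{|z-z'|\,|1/w-1/w'|}{|1-z/w|\,|1-z'/w'|}\le\frac{(2/3)^2}{(8/9)^2}<1.$$
If the gates crossed, we could choose these points with $z,w\in gA$ and $z',w'\in gB$. Since $g$ preserves cross-ratios, the reciprocal of the left-hand side would then be less than $1$ too, which is absurd.

(ii) Suppose that $\lambda^ni\in gA$ and $i\in gB$. The disjoint half-planes $gA$ and $gB$ then meet the imaginary axis in rays ending at $\infty$ and at $0$ respectively. Hence $|g^{-1}(\infty)|\le1/R$ and $|g^{-1}(0)|\ge R$. These two points are the attracting and repelling fixed points of $g^{-1}hg$, contrary to the choice of $R$.

(iii) Since $|z|\le1/3$ and $|w|\ge3$,
$$|z-i|^2\,\im w\le\tfrac{16}9|w|\le\bigl(\tfrac89|w|\bigr)^2\le|z-w|^2.$$
This is (2.2.B).
\QED

\sub{2.3 Proof of 1.2.B}
Let $x,y\in Gi$. If $(gA,gB)$ leads from $x$ to $y$, then 2.2.A(iii), applied to $g^{-1}x$ and $g^{-1}y$, gives $\dist(x,gi)\le\dist(x,y)$. As $G$ is discrete, only finitely many $g$ satisfy this. The gates of a chain are distinct, so $\nu(x,y)$ is finite. Define
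$$r(g)=\sigma(i,gi)=\nu(i,gi)-\nu(gi,i).$$
The function $\sigma$ is antisymmetric and $G$-invariant. Hence $r(g^{-1})=-r(g)$, and by 2.2.A(i) and 2.1.A
$$|r(f)+r(g)-r(fg)|=|\sigma(i,fi)+\sigma(fi,fgi)+\sigma(fgi,i)|\le9.$$
Finally, take an integer $m\ge2L$. The gates
$$(h^{jm}A,h^{jm}B)=\bigl(\{u\le jm-L\},\{u\ge jm+L\}\bigr),\qquad1\le j\le n/m-1,$$
form a chain from $i$ to $h^ni$, while $\nu(h^ni,i)=0$ by 2.2.A(ii). Thus $r(h^n)\ge n/m-2$.
\QED

\section{Super-recurrence and the triangle inequality}

We return to the notation of 1.3.

\sub{3.1 An integral inequality}
Recall the standard rules for paths $p_t,q_t$ with Hamiltonians $P_t,Q_t$. The product $p_tq_t$ has Hamiltonian $P_t+Q_t\circ p_t^{-1}$, and the inverse $p_t^{-1}$ has Hamiltonian $-P_t\circ p_t$. The product rule shows that $\ell$ is sub-additive and conjugation invariant on $\widetilde G$. Hence
$$D(f,g)=\ell(gf^{-1})$$
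is bi-invariant and satisfies the triangle inequality, though it need not be symmetric. It is at most the length of any path from $f$ to $g$.

\begin{stat}{Lemma 3.1.A.}
Under the assumption of 1.3.A, $\int_0^TE_H(\tau)\,d\tau\ge vT-C$ for all $T>0$.
\end{stat}

\head{Proof:}
By the inverse rule we can lift the kicks to $\widetilde G$ so that $\ell(\phi_k)+\ell(\phi_k^{-1})<C$. Inserting $\phi_k$ anywhere in a product moves it by $D$-distance $\ell(\phi_k)$, and deleting $\phi_k$ moves it by $\ell(\phi_k^{-1})$. Therefore
$$D\bigl(\one,f^{(N)}(0)\bigr)+D\bigl(f^{(N)}(T),h^{NT}\bigr)\le NC.$$

Let $Q^k_\tau$ be the Hamiltonian of the path $\tau\mapsto f^{(k)}(\tau)$. The product rule and the identity $H\circ h^\tau=H$ give $Q^{k+1}_\tau\circ\phi_{k+1}h^\tau=H+Q^k_\tau$. Since $Q^0_\tau=0$, induction yields
$$Q^N_\tau\circ f^{(N)}(\tau)=\sum_{k=0}^{N-1}H\circ f^{(k)}(\tau).$$

Now go from $\one$ to $h^{NT}$ by way of $f^{(N)}(0)$ and $f^{(N)}(T)$. The triangle inequality gives
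$$vNT\le D(\one,h^{NT})\le NC+\int_0^T\max_X\sum_{k=0}^{N-1}H\circ f^{(k)}(\tau)\,d\tau.$$
After division by $N$ the integrand is at most $M$, so Fatou's lemma for upper limits finishes the proof.
\QED

\sub{3.2 Proof of 1.3.A}
(i) The function $M-E_H$ is non-negative, and it is at least $(1-\alpha)M$ outside $P_\alpha$. By 3.1.A,
$$(1-\alpha)M\cdot\text{measure}\bigl((0;T]\setminus P_\alpha\bigr)\le\int_0^T(M-E_H)\,d\tau\le(M-v)T+C.$$
Both claims follow on letting $T\to\infty$.

(ii) We have the pointwise bounds
$$(c+\beta)\chi_A-\beta\le H/M\le c+(1-c)\chi_A.$$
Averaging the right-hand bound along trajectories gives $\alpha<c+(1-c)E_{\chi_A}(\tau)$. Integrating the left-hand bound over $X$ gives $(c+\beta)\mu(A)\le\beta$.
\QED

\section{Kicked translations of tori}

\head{Proof of 1.4.A:}
The evolution has the form $f^{(k)}x=x+a_k+k\tau\omega$, where $a_k$ does not depend on $\tau$. Fix $\xi\in\Z^d\setminus\{0\}$, so that $\xi\cdot\omega\ne0$. On any interval of length $1/|\xi\cdot\omega|$, with normalized Lebesgue measure, the functions
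$$e_k(\tau)=\exp\bigl(2\pi i\,\xi\cdot(a_k+k\tau\omega)\bigr)$$
are orthonormal. Hence $S_N=(e_1+\dots+e_N)/N$ satisfies $\|S_N\|_2^2=1/N$. It follows that $\sum_n|S_{n^2}|^2$ is integrable on each such interval, and so $S_{n^2}\to0$ almost everywhere. For $n^2\le N<(n+1)^2$ we have $|S_N|\le|S_{n^2}|+2/n$. Thus, outside a null set of periods, $S_N\to0$ for each of the countably many $\xi$. The Weyl sum of the trajectory of $x$ is $e^{2\pi i\,\xi\cdot x}S_N$, so Weyl's criterion applies to all $x$ at once.
\QED

\end{document}
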